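\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of Christoffel function asymptotics]{A short proof of the asymptotics for Christoffel functions of continuum Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Eichinger's theorem that, for a Stahl--Totik regular half-line Schr\"odinger operator, the rescaled Christoffel function $L\lambda_L(\xi)$ converges to the ratio of the spectral density and the Martin density. The proof compares the Christoffel--Darboux kernel directly with a localized sine kernel, by two applications of Cauchy's formula on one rectangle. It uses no finite gap operators, no approximation of the spectrum and no de Branges spaces. It also shows that Dirichlet regularity of the essential spectrum can be dropped from the hypotheses.
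\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a direct proof of the main theorem of Eichinger \cite{E} on Christoffel functions of continuum Schr\"odinger operators. Let $V$ be a real potential on $[0,\infty)$ with
\begin{equation}\label{eq:V}
\sup_{x\ge0}\int_x^{x+1}|V(t)|\,dt<\infty,
\end{equation}
and let $H_V=-\frac{d^2}{dx^2}+V$ be the self-adjoint operator in $L^2((0,\infty))$ with a Neumann condition at $0$. The Neumann and Dirichlet solutions $v(x,z)$ and $u(x,z)$ solve $-y''+Vy=zy$ with
\[
v(0,z)=\partial_xu(0,z)=1,\qquad \partial_xv(0,z)=u(0,z)=0 .
\]
The object of study is the Christoffel function
\[
\lambda_L(z)=\bigg(\int_0^L|v(x,z)|^2\,dx\bigg)^{-1}.
\]

Its asymptotics involve two measures. The first comes from Weyl theory. For $z\in\bbC\setminus\bbR$ there is exactly one number $m(z)$ for which
\begin{equation}\label{eq:psi}
\psi(x,z)=m(z)v(x,z)-u(x,z)
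\end{equation}
is square integrable in $x$. The function $m$ is a Herglotz function, and the measure $\mu$ in its integral representation is the spectral measure of $H_V$. We write $f_\mu$ for the density of its absolutely continuous part.

The second comes from potential theory, for which we follow Eichinger and Luki\'c \cite{EL}. Let $\E=\sigma_{\mathrm{ess}}(H_V)$. The Martin function $M_\E$ is the unique positive harmonic function on $\bbC\setminus\E$ which is bounded on bounded sets, tends to zero at every Dirichlet regular point of $\E$, and satisfies $M_\E(-k^2)/k\to1$ as $k\to+\infty$. It extends subharmonically to $\bbC$, and $\rho_\E=\frac1{2\pi}\Delta M_\E$ is the Martin measure. On $\Int(\E)$ this measure has a positive continuous density $f_\E$; see Lemma \ref{lem:Martin}. By \cite[Theorem 1.1]{EL} there is a real constant $a_\E$ with $M_\E(-k^2)=k+\frac{a_\E}{2k}+o(\frac1k)$, and $V$ is called Stahl--Totik regular if
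\[
\lim_{L\to\infty}\frac1L\int_0^LV(x)\,dx=a_\E .
\]

\begin{theorem}\label{thm:main}
Let $V$ satisfy \eqref{eq:V} and be Stahl--Totik regular. Let $I=[\alpha,\beta]\subset\Int(\E)$, where $\alpha=\beta$ is allowed. Suppose that $\mu$ is absolutely continuous on a neighborhood of $I$, and that $f_\mu$ is positive and continuous at each point of $I$. Then, uniformly for $\xi\in I$,
\begin{equation}\label{eq:main}
\lim_{L\to\infty}L\lambda_L(\xi)=\frac{f_\mu(\xi)}{f_\E(\xi)}.
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{E}, except that there $\E$ is also assumed to be Dirichlet regular.

For orthogonal polynomials, asymptotics of this form were proved by M\'at\'e, Nevai and Totik \cite{MNT} on an interval and by Totik \cite{Tot} on general compact subsets of $\bbR$. Simon \cite{Sim} gave an approach through finite gap Jacobi matrices. In the continuum, Maltsev \cite{Mal} treated perturbations of periodic potentials. The only earlier proof for general regular potentials that we know of is the one in \cite{E}, which adapts Simon's method. It computes the limit for finite gap potentials from their Baker--Akhiezer functions. It then compares $V$ with such potentials through an extremal problem in de Branges spaces, which requires uniform bounds for $v$ near the whole unbounded set $\E$. Finally it lets the finite gap spectra shrink to $\E$.

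None of these steps occurs below. Under the eigenfunction expansion of $H_V$, the restriction of $v(\cdot,\xi)$ to $(0,L)$ becomes the Christoffel--Darboux kernel
\[
K_L(t,\xi)=\int_0^Lv(x,t)v(x,\xi)\,dx,
\]
whose squared norm in $L^2(\mu)$ is $1/\lambda_L(\xi)$. We compare it with the sine kernel $\frac{\sin T(t-\xi)}{\pi(t-\xi)}$, cut off to a small interval around $\xi$. For nonreal $z$ near $\xi$, regularity says that $v(x,z)$ grows, and $\psi(x,z)$ decays, at an exponential rate close to $\pi f_\E(\xi)|\Im z|$. Cauchy's formula turns this into two statements.
\begin{itemize}
\item If $T$ is slightly larger than $\pi f_\E(\xi)L$, the sine kernel almost reproduces $v(x,\xi)$ for $x<L$.
\item If $T$ is slightly smaller than $\pi f_\E(\xi)L$, the sine kernel is almost the transform of a function supported in $(0,L)$.
\end{itemize}
The two sine kernels are close to each other in $L^2$, relative to their size. This forces both to be close to $f_\mu(\xi)K_L(\cdot,\xi)$, and \eqref{eq:main} follows by taking norms.

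Apart from textbook material, the proof quotes one result: the description of regularity by root asymptotics at nonreal energies \cite{EL}, stated below as Theorem \ref{thm:EL}. It serves to translate the hypothesis on $V$, and the proof in \cite{E} starts from it too. No result of \cite{E} is used.

Several of our devices are borrowed. Localizing a trial function by a high power of a peak function is standard in this subject \cite{MNT,Tot,Lub09,Sim,E}. The view of the Paley--Wiener space as the local model is due to Lubinsky \cite{Lub08}; see Huang \cite{H} for a recent version in several variables. Finding a reproducing kernel by projecting an approximate local one is the scheme used for Bergman kernels in \cite{BBS}. Contour estimates for damped sine kernels are familiar in sampling theory \cite{TSM}. It is also common practice to derive decay for functions of an operator from resolvent bounds like those of \cite{CT}. Our contribution is the observation that the sharp decay rate of the Weyl solution makes the localized sine kernel itself an almost admissible trial function, so that no comparison operator is needed.

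In \cite[Theorems 1.2 and 1.3]{E}, \eqref{eq:main} is combined with the local criterion of \cite{ELS} to obtain bulk universality at scale $L$ and clock spacing of eigenvalues. Those deductions use Dirichlet regularity only through \eqref{eq:main}, so they apply under the hypotheses of Theorem \ref{thm:main}. We do not repeat them.

Section \ref{sec:reg} derives the growth of $v$ and the decay of $\psi$. Section \ref{sec:sine} proves the two statements about sine kernels, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}. The appendix proves the one standard property of the Martin measure that we need.

\section{Stahl--Totik regularity}\label{sec:reg}

We write $v_z=v(\cdot,z)$, and likewise $u_z$ and $\psi_z$. The norms of $L^2((0,\infty))$ and $L^2(\mu)$ are $\|\cdot\|$ and $\|\cdot\|_\mu$, and $\chi_L$ is the indicator function of $(0,L)$.

We use the following facts from Weyl theory \cite[Chapter 9]{Tes}. For $z\notin\bbR$ the resolvent $(H_V-z)^{-1}$ has the integral kernel $v(\min\{x,y\},z)\,\psi(\max\{x,y\},z)$. The generalized Fourier transform $(Ug)(t)=\int_0^\infty g(x)v(x,t)\,dx$ defines a unitary map of $L^2((0,\infty))$ onto $L^2(\mu)$. For compactly supported $G\in L^2(\mu)$ and for $z\notin\bbR$,
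\begin{equation}\label{eq:U}
(U^*G)(x)=\int G(t)v(x,t)\,d\mu(t),\qquad (U\psi_z)(t)=\frac1{t-z}.
\end{equation}

Regularity enters only through the next theorem. In \cite{EL} the set $\E$ is defined with a Dirichlet condition at $0$, which gives the same essential spectrum.

\begin{theorem}[{\cite[Theorem 1.5]{EL}}]\label{thm:EL}
If $V$ satisfies \eqref{eq:V} and is Stahl--Totik regular, then $\frac1x\log|u(x,z)|\to M_\E(z)$ as $x\to\infty$, uniformly on compact subsets of $\bbC\setminus\bbR$.
\end{theorem}

\begin{lemma}\label{lem:growth}
Let $V$ satisfy \eqref{eq:V}. For each bounded set $Z\subset\bbC\setminus\bbR$ there is $B>0$ such that
\begin{equation}\label{eq:crude}
\|\chi_Lv_z\|\le e^{BL},\qquad \|\psi_z\|\le\frac{B}{|\Im z|}\qquad(z\in Z,\ L\ge1).
\end{equation}
If $V$ is Stahl--Totik regular, then as $L\to\infty$, uniformly on compact subsets of $\bbC\setminus\bbR$,
\begin{equation}\label{eq:sharp}
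\|\chi_Lv_z\|=e^{LM_\E(z)+o(L)},\qquad \|(1-\chi_L)\psi_z\|\le e^{-LM_\E(z)+o(L)}.
\end{equation}
\end{lemma}

\begin{proof}
Gronwall's inequality for $(v,\partial_xv)$ gives $|v(x,z)|\le\exp\int_0^x(1+|z|+|V(t)|)\,dt$. With \eqref{eq:V} this yields the first bound in \eqref{eq:crude}. The second follows from \eqref{eq:U}, since
\[
\|\psi_z\|=\Big\|\frac1{t-z}\Big\|_\mu\le\Big(1+\frac{|z-i|}{|\Im z|}\Big)\Big\|\frac1{t-i}\Big\|_\mu .
\]

Now let $V$ be regular, let $z$ range over a compact subset of $\bbC\setminus\bbR$, and let $\delta>0$. By Theorem \ref{thm:EL}, $|u(x,z)|\le C_\delta e^{x(M_\E(z)+\delta)}$ for all $x$, and $|u(x,z)|\ge e^{x(M_\E(z)-\delta)}$ for large $x$. Integrating the squares over $(0,L)$ and $(L-1,L)$, respectively, gives $\|\chi_Lu_z\|=e^{LM_\E(z)+o(L)}$. On the compact set, $|m|$, $1/|m|$ and $\|\psi_z\|$ are bounded, and $M_\E$ has a positive minimum. So $v_z=(u_z+\psi_z)/m(z)$ obeys the first relation in \eqref{eq:sharp}.

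On $(L,\infty)$ the function $(H_V-z)^{-1}(\chi_L\overline{v_z})$ equals $\|\chi_Lv_z\|^2\psi_z$. The resolvent has norm at most $1/|\Im z|$, so
\[
\|\chi_Lv_z\|\,\|(1-\chi_L)\psi_z\|\le\frac1{|\Im z|}.
\]
Thus the second relation in \eqref{eq:sharp} follows from the first.
\end{proof}

\section{Localized sine kernels and the Fourier transform}\label{sec:sine}

From now on the hypotheses of Theorem \ref{thm:main} are in force. Put $a(\xi)=\pi f_\E(\xi)$, and fix $\e\in(0,\frac12)$ with $3\e<\min_Ia$. Choose $r\in(0,1]$ so that, for every $\xi\in I$, the measure $\mu$ is absolutely continuous on $J=[\xi-r,\xi+r]$ and
\begin{align}
\Big|\frac{f_\mu(t)}{f_\mu(\xi)}-1\Big|&\le\e\qquad(t\in J),\label{eq:f}\\
\Big|\frac{M_\E(z)}{|\Im z|}-a(\xi)\Big|&\le\e\qquad(|z-\xi|\le2r,\ z\notin\bbR).\label{eq:M}
\end{align}
One $r$ serves all $\xi$ because $I$ is compact, $\min_If_\mu>0$, and both $f_\mu$ and the function in Lemma \ref{lem:Martin} are continuous at each point of $I$.

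For $\xi\in I$ and $L\ge1$ set $N=\lceil L\rceil$, $T_\pm=(a(\xi)\pm3\e)L$, and
\[
S_T(z)=\frac{\sin T(z-\xi)}{\pi(z-\xi)},\qquad q(z)=\Big(1-\frac{(z-\xi)^2}{r^2}\Big)^N .
\]
The localized sine kernels are the functions on $\bbR$ given by
\[
\phi_\pm=\mathbf 1_J\,q\,S_{T_\pm}.
\]
The quotient $\phi_+/f_\mu$ is understood to be zero outside $J$.

\begin{lemma}\label{lem:sine}
As $L\to\infty$, uniformly for $\xi\in I$,
\begin{equation}\label{eq:two}
\big\|\chi_Lv_\xi-\chi_LU^*(\phi_+/f_\mu)\big\|\to0
\qquad\text{and}\qquad
\big\|(1-\chi_L)U^*\phi_-\big\|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Take $B\ge\max_Ia$ such that \eqref{eq:crude} holds for all nonreal $z$ with $\dist(z,I)\le2$, and put
\[
h=\min\{\e r^2,\ \tfrac13re^{-B-1}\}.
\]
This number does not depend on $\xi$ or $L$. Let $\Gamma$ be the positively oriented boundary of the rectangle $\{\Re z\in J,\ |\Im z|\le h\}$, and let $\Gamma_+$ and $\Gamma_-$ be its upper and lower halves. On $\Gamma$ we have $h\le|z-\xi|\le2r$. We write both functions in \eqref{eq:two} as integrals over $\Gamma$ and estimate them together.

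The $L^2$-valued function $F(z)=q(z)\chi_Lv_z$ is entire, and $F(\xi)=\chi_Lv_\xi$. Cauchy's formula gives the first line below. The second follows from \eqref{eq:U} by deforming $J$ to $\Gamma_-$:
\begin{align*}
\chi_Lv_\xi&=\frac1{2\pi i}\int_\Gamma\frac{e^{iT_+(z-\xi)}}{z-\xi}F(z)\,dz,\\
\chi_LU^*(\phi_+/f_\mu)=\int_JS_{T_+}(t)F(t)\,dt
&=\frac1{2\pi i}\int_{\Gamma_-}\frac{e^{iT_+(z-\xi)}-e^{-iT_+(z-\xi)}}{z-\xi}F(z)\,dz .
\end{align*}
Subtracting, we get
\begin{equation}\label{eq:C1}
\chi_Lv_\xi-\chi_LU^*(\phi_+/f_\mu)=\frac1{2\pi i}\sum_\pm\int_{\Gamma_\pm}\frac{e^{\pm iT_+(z-\xi)}}{z-\xi}\,q(z)\,\chi_Lv_z\,dz .
\end{equation}

Next, for all real $t\ne\xi\pm r$, and so for $\mu$-almost every $t$, Cauchy's formula gives
\[
\phi_-(t)=\frac1{2\pi i}\int_\Gamma\frac{S_{T_-}(z)q(z)}{z-t}\,dz .
\]
The polynomial $q$ vanishes at the two points where $\Gamma$ meets $\bbR$. By \eqref{eq:U} and \eqref{eq:crude}, the integrand is therefore bounded as an $L^2(\mu)$-valued function of $z$. So we may apply $(1-\chi_L)U^*$ under the integral sign:
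\begin{equation}\label{eq:C2}
(1-\chi_L)U^*\phi_-=-\frac1{2\pi i}\int_\Gamma S_{T_-}(z)\,q(z)\,(1-\chi_L)\psi_z\,dz .
\end{equation}

Since $|\sin w|\le e^{|\Im w|}$, the integrands in \eqref{eq:C1} and \eqref{eq:C2} have norm at most $|q(z)|R(z)/h$, where
\[
R(z)=e^{-T_+|\Im z|}\,\|\chi_Lv_z\|+e^{T_-|\Im z|}\,\|(1-\chi_L)\psi_z\| .
\]
It remains to show that $|q|R\to0$, uniformly for $z\in\Gamma\setminus\bbR$ and $\xi\in I$.

\emph{Horizontal sides.} Here $z=\xi+s\pm ih$ with $|s|\le r$. These points lie in one compact subset of $\bbC\setminus\bbR$ for all $\xi\in I$. Hence \eqref{eq:sharp} and \eqref{eq:M} give $R(z)\le e^{-2\e hL+o(L)}$. Since $h\le r/3$,
\[
|r^2-(s\pm ih)^2|^2=(r^2+h^2)^2-s^2(2r^2-2h^2-s^2)\le(r^2+h^2)^2,
\]
and so $|q(z)|\le(1+h^2/r^2)^N\le e^{\e hN}$. Thus $|q|R\le e^{-\e hL+o(L)}$.

\emph{Vertical sides.} Here $z=\xi\pm r+iy$ with $0<|y|\le h$. Since $T_-|y|\le BL$, the bounds \eqref{eq:crude} give $R(z)\le e^{BL}(1+B/|y|)$. Also $|r^2-(z-\xi)^2|\le3r|y|$, so
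\[
|q(z)|\le\Big(\frac{3|y|}r\Big)^N\le\frac{|y|}h\Big(\frac{3h}r\Big)^N\le\frac{|y|}h\,e^{-(B+1)L}.
\]
Thus $|q|R\le(1+B/h)e^{-L}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Keep the notation of Section \ref{sec:sine} and write $f_0=f_\mu(\xi)$. On $I$, both $f_\mu$ and $f_\E$ lie between two positive constants. Below, $C$ and the constants in $O(\e)$ depend only on these bounds. The $o$-terms refer to $L\to\infty$ with $\e$ fixed, and are uniform for $\xi\in I$.

By Lemma \ref{lem:sine}, in $L^2((0,\infty))$,
\[
\chi_Lv_\xi-U^*\frac{\phi_-}{f_0}=\chi_LU^*\Big(\frac{\phi_+}{f_\mu}-\frac{\phi_-}{f_0}\Big)+o(1).
\]
Since $\|\chi_Lv_\xi\|=\lambda_L(\xi)^{-1/2}$ and $U$ is unitary,
\begin{equation}\label{eq:compare}
\bigg|\lambda_L(\xi)^{-1/2}-\Big\|\frac{\phi_-}{f_0}\Big\|_\mu\bigg|
\le\Big\|\frac{\phi_+}{f_\mu}-\frac{\phi_-}{f_0}\Big\|_\mu+o(1).
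\end{equation}
We compute the two norms. Plancherel's theorem, applied to $S_T(t)=\frac1{2\pi}\int_{-T}^Te^{is(t-\xi)}ds$, gives
\[
\int_\bbR S_{T_-}^2\,dt=\frac{T_-}\pi=\Big(f_\E(\xi)-\frac{3\e}\pi\Big)L,
\qquad
\int_\bbR(S_{T_+}-S_{T_-})^2\,dt=\frac{6\e L}\pi .
\]
On $J$ we have $0\le q\le1$. Together with \eqref{eq:f} this yields
\begin{equation}\label{eq:n1}
\Big\|\frac{\phi_+}{f_\mu}-\frac{\phi_-}{f_0}\Big\|_\mu^2
=\int_J\frac{q^2}{f_\mu}\Big(S_{T_+}-S_{T_-}+\Big(1-\frac{f_\mu}{f_0}\Big)S_{T_-}\Big)^2dt\le C\e L .
\end{equation}
By Bernoulli's inequality, $1-\mathbf 1_Jq^2\le\min\{1,2N(t-\xi)^2/r^2\}$ on $\bbR$. Hence
\[
0\le\int_\bbR(S_{T_-}^2-\phi_-^2)\,dt
\le\int_\bbR\min\Big\{1,\frac{2Ns^2}{r^2}\Big\}\frac{ds}{\pi^2s^2}
=\frac{4\sqrt{2N}}{\pi^2r}=o(L).
\]
Using \eqref{eq:f} once more, we obtain
\begin{equation}\label{eq:n2}
\Big\|\frac{\phi_-}{f_0}\Big\|_\mu^2=\frac{1+O(\e)}{f_0}\int_\bbR\phi_-^2\,dt
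=\Big(\frac{f_\E(\xi)}{f_\mu(\xi)}+O(\e)\Big)L+o(L).
\end{equation}
Insert \eqref{eq:n1} and \eqref{eq:n2} into \eqref{eq:compare} and divide by $\sqrt L$:
\[
\limsup_{L\to\infty}\ \sup_{\xi\in I}\ \bigg|\frac1{\sqrt{L\lambda_L(\xi)}}-\sqrt{\frac{f_\E(\xi)}{f_\mu(\xi)}}\,\bigg|\le C\sqrt\e .
\]
The left side does not depend on $\e$, so it is zero. Since $f_\E/f_\mu$ lies between two positive constants on $I$, \eqref{eq:main} holds uniformly on $I$.
\end{proof}

\appendix

\section{Martin measure}

The following fact is standard; compare \cite[Appendix B]{E}.

\begin{lemma}\label{lem:Martin}
On $\Int(\E)$ the measure $\rho_\E$ is absolutely continuous, with a positive continuous density $f_\E$. The function equal to $M_\E(z)/|\Im z|$ on $\bbC\setminus\bbR$ and to $\pi f_\E$ on $\Int(\E)$ is continuous on the open set $D=(\bbC\setminus\bbR)\cup\Int(\E)$.
\end{lemma}

\begin{proof}
Each point of $\Int(\E)$ lies in a nondegenerate interval contained in $\E$, and so is Dirichlet regular \cite[Theorem 4.2.2]{Ran}. Hence $M_\E$ tends to zero there. Also $M_\E(\bar z)=M_\E(z)$, by uniqueness. By the reflection principle, $W(z)=\sgn(\Im z)M_\E(z)$ is harmonic on $D$. For $t\in\Int(\E)$ and $y\neq0$,
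\[
\frac{M_\E(t+iy)}{|y|}=\int_0^1(\partial_yW)(t+isy)\,ds .
\]
The right side is jointly continuous in $(t,y)$, also at $y=0$. There it equals $\partial_yW(t)$, which is positive by Hopf's lemma. Finally, on $D$ the function $M_\E=|W|$ is continuous and harmonic off $\bbR$, and its normal derivative jumps by $2\partial_yW(t)$ across $\Int(\E)$. Green's formula gives $\Delta M_\E=2\partial_yW(t)\,dt$ on $D$, that is, $\pi f_\E(t)=\partial_yW(t)$.
\end{proof}

\end{document}
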